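# Between Stackelberg and Nash in Security Games: The Complexity of Uncertain Observability

Claude

*Autonomous unpublished manuscript*

## Abstract

Security games are usually solved on the assumption that the attacker observes the defender's randomized strategy before he acts. A defender can rarely be sure of this. Korzhyk, Yin, Kiekintveld, Conitzer, and Tambe showed that in a restricted class of games she need not care, because her Stackelberg strategies are also Nash strategies. For other games they proposed a model in which the attacker observes with probability $p$, and they left open whether it can be solved efficiently.

We show that the answer depends sharply on the number of attacker types. First, with one type and any fixed number of attacker resources, an exact equilibrium can be computed in polynomial time for every $p$, under any scheduling constraints over which linear functions can be optimized efficiently. At $p=0$ the algorithm finds Nash equilibria for an arbitrary number of attacker resources. Second, with two types the problem is PPAD-complete for every fixed rational $0<p<1$, even if each player has one resource and there are no schedules. The same games are solvable in polynomial time at both $p=0$ and $p=1$. Finally, for any fixed number of types and attacker resources, we give a fully polynomial-time approximation scheme.

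## 1. Introduction

In a security game, a defender allocates resources to targets and an attacker chooses where to strike (Kiekintveld et al., 2009). Applications such as the ARMOR system at Los Angeles International Airport (Pita et al., 2008) compute a Strong Stackelberg Equilibrium (SSE), which presumes that the attacker has learned the defender's mixed strategy. If he has not, Nash equilibrium (NE) is the natural solution concept. A defender who does not know which case applies faces the *leader's dilemma*.

Korzhyk, Yin, Kiekintveld, Conitzer, and Tambe (2011) proved that every SSE strategy is an NE strategy under three assumptions: the attacker strikes one target, subsets of schedules are schedules (the *SSAS* property), and the attacker's payoffs are known. They showed that the first two assumptions cannot be dropped. Neither can the third.

In Table 1, the defender has one resource and the attacker has two equally likely types. Type 2 always attacks $t_2$, so in every NE the defender covers $t_2$. Her SSE strategy instead covers each target with probability $1/2$, which steers type 1 away from $t_1$.

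| | $t_1$ covered | $t_1$ uncovered | $t_2$ covered | $t_2$ uncovered |
|---|---|---|---|---|
| Defender | −3 | −4 | 0 | −2 |
| Type 1 | 0 | 1 | 0 | 1 |
| Type 2 | 0 | 1 | 2 | 3 |

Table 1: With two attacker types, the SSE strategy need not be an NE strategy.

For games in which the two concepts disagree, Korzhyk, Yin, et al. proposed an extensive-form game in which the attacker observes the commitment with probability $p$, and they asked for algorithms to solve it. Korzhyk, Conitzer, and Parr (2011b) gave a method that alternates between a Nash solver and a Stackelberg solver. They proved finite termination, but no polynomial bound.

We make three contributions, summarized in Table 2. First, for one attacker type, we compute an exact equilibrium with polynomially many calls to a Stackelberg solver whose objective has an added linear term. No Nash solver is needed. This covers both cases in which Korzhyk, Yin, et al. found their equivalence to fail: arbitrary schedules and multiple attacker resources.

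Second, and this is our main result, a second attacker type makes the problem PPAD-complete. It is therefore as hard as finding an NE of an arbitrary two-player game (Chen, Deng, & Teng, 2009). This holds when a single guard can cover any one target, a setting in which both SSE and NE are easy to compute. The hardness is thus caused by the uncertainty about observation.

Third, we show that the hardness requires high numerical precision. For any fixed number of types, an $\epsilon$-equilibrium can be found in time polynomial in the input size and $1/\epsilon$.

| | $p=0$ (Nash) | $0<p<1$ | $p=1$ (Stackelberg) |
|---|---|---|---|
| One type, fixed number of attacks | polynomial | polynomial | polynomial† |
| One type, any number of attacks | polynomial | reduces to Stackelberg oracle | NP-hard† |
| Two types, one attack, no schedules | polynomial | **PPAD-complete** | polynomial† |

Table 2: Complexity of exact equilibria. The first two rows assume efficient linear optimization over the defender's allocations. Entries marked † follow from earlier work (Conitzer & Sandholm, 2006; Korzhyk, Conitzer, & Parr, 2011a; Xu, 2016).

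Section 2 defines the model. Sections 3 and 4 treat one and two attacker types, and Section 5 treats approximation. Section 6 discusses further related work, and Section 7 concludes.

## 2. Definitions and Notation

There are $n$ targets. The defender's pure strategies form a set $\mathcal D\subseteq\{0,1\}^n$ of coverage vectors. A *commitment* is a vector $\mathbf c$ of coverage probabilities in $P=\operatorname{conv}\mathcal D$. The game is *simple* if the defender has identical resources, each able to cover any one target.

The attacker has type $k\in\{1,\dots,m\}$ with probability $\pi_k>0$. An attack on target $i$ gives the defender and type $k$ the utilities
$$U_d(\mathbf c,i)=U_d^u(i)+c_i\,\Delta U_d(i),\qquad U_k(\mathbf c,i)=U_k^u(i)-c_i\,\Delta U_k(i),$$
where all $\Delta U$ are positive and all data are rational. The attacker strikes $L$ distinct targets, and utilities add over them. We represent his mixed strategies by their marginals in $Q=\{\mathbf a\in[0,1]^n:\sum_i a_i=L\}$, and write $U(\mathbf c,\mathbf a)=\sum_i a_iU(\mathbf c,i)$.

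With probability $p$, independently of his type, the attacker is *informed* and sees $\mathbf c$. Otherwise he is *uninformed*. The defender may randomize over commitments. For $p<1$ we write $\mu=p/(1-p)$.

**Definition 1.** *An* equilibrium *consists of a finitely supported distribution $\sigma$ over commitments, with mean $\bar{\mathbf c}$, response functions $g_k:P\to Q$, and strategies $\mathbf a^k\in Q$, such that:*

1. *Informed attackers best-respond: $g_k(\mathbf c)$ maximizes $U_k(\mathbf c,\cdot)$ for every $\mathbf c$.*
2. *Uninformed attackers best-respond: $\mathbf a^k$ maximizes $U_k(\bar{\mathbf c},\cdot)$.*
3. *The defender best-responds: every $\mathbf c$ in the support of $\sigma$ maximizes*
$$pV(\mathbf c)+(1-p)\sum_k\pi_kU_d(\mathbf c,\mathbf a^k),\qquad\text{where }V(\mathbf c)=\sum_k\pi_kU_d(\mathbf c,g_k(\mathbf c)).$$

*The equilibrium is* strong *if informed attackers break ties in the defender's favor.*

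At $p=0$ this is (Bayes–)Nash equilibrium. At $p=1$, strong equilibria use only SSE strategies. Our algorithms find strong equilibria, and our hardness result holds for every tie-breaking rule.

For a tuple $S=(S_1,\dots,S_m)$ of $L$-element target sets, let $P_S$ be the polytope of commitments to which each $S_k$ is a best response for type $k$. Let $V_S$ be the affine function giving the defender's utility against these attacks. With favorable tie-breaking, $V(\mathbf c)=\max\{V_S(\mathbf c):\mathbf c\in P_S\}$.

Hence the defender always has a best response in the finite set $\mathcal C$ of vertices of the polytopes $P_S$, and a strong equilibrium exists by Nash's theorem. Because $P$ has 0/1 vertices, the points of $\mathcal C$ have polynomial encoding length.

**Definition 2.** *A* schedule oracle *maximizes a given linear function over $\mathcal D$. A* Stackelberg oracle*, given $\mathbf r\ge0$, returns a $\mathbf c\in\mathcal C$ that maximizes $pV(\mathbf c)+\mathbf r\cdot\mathbf c$ under favorable tie-breaking.*

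We use the following results of Grötschel, Lovász, and Schrijver (1988, Chapter 6) on polyhedra defined by inequalities of polynomial encoding length. Optimization and separation are polynomial-time equivalent. Given a separation oracle, one can find in polynomial time an optimal vertex, an optimal dual solution supported on inequalities returned by the oracle, and a decomposition of any point of a polytope into vertices.

## 3. One Attacker Type

Korzhyk, Yin, et al. (2011, Lemma 3.1) turn a single-attack game into a zero-sum game by multiplying attack probabilities by $\Delta U_d(i)/\Delta U_1(i)$ and renormalizing. Renormalization is not available here, since it disturbs both the bounds $a_i\le1$ and the relative weight of the informed attacker.

Instead, we drop the constraint $\sum_i a_i=L$ and charge the uninformed attacker a price $\theta$ per attack. For each price the rescaled game is zero-sum. We then search for a price at which he makes $L$ attacks.

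### 3.1 A Search over Zero-Sum Games

The following lemma adapts the binary search of Adsul, Garg, Mehta, Sohoni, and von Stengel (2021) for rank-1 games.

Let $\mathcal X$ be a finite set of vectors of polynomial encoding length, and let $Y$ be an explicitly given polytope. Let $\Phi(x,y)$ be affine in each argument, and let $\ell$ and $h$ be affine functions on $Y$. In the zero-sum game $\Phi_\theta(x,y)=\Phi(x,y)+\theta\ell(y)$, the minimizer picks $x\in\operatorname{conv}\mathcal X$ and the maximizer picks $y\in Y$.

**Lemma 3.1.** *Suppose we are given $\theta^-<\theta^+$ such that $h\ge0$ on all maximin strategies at $\theta^-$, and $h\le0$ on all maximin strategies at $\theta^+$. With an oracle that minimizes $\Phi(\cdot,y)$ over $\mathcal X$ for $y\in Y$, one can find in polynomial time a number $\theta$ and a saddle point $(x,y)$ of $\Phi_\theta$ with $h(y)=0$. The strategy $x$ is obtained as a distribution on $\mathcal X$.*

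*Proof.* Maximin strategies are found by maximizing $z+\theta\ell(y)$ over the polyhedron
$$\{(y,z):y\in Y,\ z\le\Phi(x,y)\text{ for all }x\in\mathcal X\},$$
which does not depend on $\theta$. The oracle solves its separation problem. So for any $\theta$ we can compute an optimal vertex and, from the dual solution, a minimax distribution on $\mathcal X$.

Call $\theta$ a breakpoint if two vertices with different values of $\ell$ have equal objective values at $\theta$. Breakpoints have polynomial encoding length. Hence distinct breakpoints are more than $2^{-B}$ apart, for a known polynomially bounded $B$.

Bisect $[\theta^-,\theta^+]$ until its length is below $2^{-B}$, maintaining optimal vertices $(y^-,z^-)$ and $(y^+,z^+)$ at its ends with $h(y^-)\ge0\ge h(y^+)$. The final interval contains at most one breakpoint, so the two vertices are both optimal at some $\theta$ in it. If $\ell(y^-)\ne\ell(y^+)$, this $\theta$ is the unique value at which they tie. Otherwise $z^-=z^+$, and we take $\theta=\theta^-$.

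A convex combination $y$ of $y^-$ and $y^+$ has $h(y)=0$ and is maximin at $\theta$. Any minimax $x$ completes the saddle point. □

### 3.2 The Algorithm

**Theorem 3.2.** *With one attacker type, for arbitrary $\mathcal D$, $L$, and $p$, an exact strong equilibrium can be computed in polynomial time with a Stackelberg oracle.*

*Proof.* If $p=1$, one call suffices. Otherwise, let $w_i=\Delta U_d(i)/\Delta U_1(i)$, $\mathcal X=\{(\mathbf c,V(\mathbf c)):\mathbf c\in\mathcal C\}$, and $Y=[0,1]^n$. Define
$$\Phi_\theta((\mathbf c,v),\mathbf a)=\sum_i w_ia_i\big(U_1(\mathbf c,i)-\theta\big)-\mu v,\qquad h(\mathbf a)=\sum_i a_i-L.$$
Minimizing $\Phi_\theta$ over $\mathcal X$ is the same as maximizing
$$pV(\mathbf c)+(1-p)\sum_i a_i\,\Delta U_d(i)\,c_i, \tag{1}$$
which takes one oracle call. If $\theta$ is below all attacker payoffs, the only maximin strategy is the all-ones vector. If $\theta$ is above them all, it is the zero vector.

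Lemma 3.1 therefore gives a price $\theta$ and a saddle point $(\sigma,\mathbf a)$ with $\mathbf a\in Q$. Every commitment in the support of $\sigma$ maximizes (1), so the defender best-responds. Since $\mathbf a$ is optimal over the whole cube, $a_i=1$ when $U_1(\bar{\mathbf c},i)>\theta$, and $a_i=0$ when $U_1(\bar{\mathbf c},i)<\theta$. Thus $\mathbf a$ maximizes $\sum_i a_i(U_1(\bar{\mathbf c},i)-\theta)$ over the cube. On $Q$ this sum equals $U_1(\bar{\mathbf c},\mathbf a)-\theta L$, so the attacker best-responds as well. □

**Corollary 3.3.** *With one attacker type and a schedule oracle, one can compute in polynomial time (a) a Nash equilibrium, for arbitrary $L$, and (b) a strong equilibrium for arbitrary $p$, when $L$ is fixed.*

*Proof.* At $p=0$, a schedule oracle is a Stackelberg oracle. For fixed $m$ and $L$ there are polynomially many tuples $S$. We can therefore implement the Stackelberg oracle by maximizing $pV_S(\mathbf c)+\mathbf r\cdot\mathbf c$ over each $P_S$, as in the multiple-LP method of Conitzer and Sandholm (2006). The schedule oracle provides separation for $P$, and hence for $P_S$. It also lets us express each commitment as a lottery over $\mathcal D$. □

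Under SSAS, for example, the corollary gives polynomial-time algorithms for heterogeneous resources with schedules of size 1, and for homogeneous resources with schedules of size at most 2. In both cases the schedule oracle is a matching problem (Korzhyk, Conitzer, & Parr, 2010).

When $m=L=1$ and SSAS holds, Korzhyk, Yin, et al. showed that SSE strategies can be played in equilibrium. Any positive chance of observation in fact forces them.

**Proposition 3.4.** *If $m=L=1$, SSAS holds, and $p>0$, then every strong equilibrium uses only SSE strategies.*

*Proof.* Let $\mathbf c^*$ be an SSE strategy. By Theorem 3.8 of Korzhyk, Yin, et al. (2011), it minimizes $\max_iU_1(\mathbf c,i)$. If $a^1_i>0$, then $i$ is a best response to $\bar{\mathbf c}$, so $U_1(\mathbf c^*,i)\le U_1(\bar{\mathbf c},i)$ and $c_i^*\ge\bar c_i$. Thus $\mathbf c^*$ does at least as well as $\sigma$ against the uninformed attacker. It would be a profitable deviation unless $V(\mathbf c)=V(\mathbf c^*)$ throughout the support of $\sigma$. □

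## 4. Two Attacker Types

Throughout this section, $m=2$ and $L=1$. We first show that both extreme values of $p$ remain easy.

**Proposition 4.1.** *With a schedule oracle, a strong equilibrium can be computed in polynomial time when $p=0$ or $p=1$.*

*Proof.* For $p=1$, solve one linear program for each of the $n^2$ tuples $S$.

For $p=0$, let $w_{k,i}=\Delta U_d(i)/\Delta U_k(i)$ and $Z_k(y)=\sum_i y_{k,i}/w_{k,i}$. Apply Lemma 3.1 with $\mathcal X=\mathcal D$, with $Y$ the simplex on pairs $(k,i)$, and with
$$\Phi_\theta(\mathbf c,y)=\sum_{k,i}y_{k,i}U_k(\mathbf c,i)+\theta\sum_i y_{1,i},\qquad h=\pi_1Z_2-\pi_2Z_1.$$
For very negative $\theta$ all weight is on type 2, and for very positive $\theta$ it is on type 1, so the hypothesis holds.

At the resulting saddle point, $Z_k=\lambda\pi_k$ for some $\lambda>0$. Put $a^k_i=y_{k,i}/(w_{k,i}Z_k)$. Each $\mathbf a^k$ is a distribution supported on best responses of type $k$. The defender maximizes $\sum_{k,i} y_{k,i}\Delta U_k(i)c_i=\lambda\sum_{k,i}\pi_ka_i^k\Delta U_d(i)c_i$, so she also best-responds. □

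**Theorem 4.2.** *For every fixed rational $p\in(0,1)$, computing an equilibrium of a simple security game with two attacker types is PPAD-complete. Hardness holds with one defender resource, one attacker resource, and arbitrary tie-breaking.*

### 4.1 Overview of the Proof

We reduce from the following problem. Mehta (2014) proved its exact version hard.

**Fact 4.3** (Deligkas, Fearnley, & Savani, 2020). *Let $F:[0,1]^2\to[0,1]^2$ be given by a circuit with rational constants and gates $+$, $-$, $\max$, $\min$, and multiplication by a rational constant. It is PPAD-hard to find $\zeta$ with $\|F(\zeta)-\zeta\|_\infty\le1/10$.*

Mehta evaluates such a circuit by a linear program with geometrically decreasing costs, and we use this idea. The difficulty is that a simple security game has no constraint matrix in which to write a linear program. Its targets interact only through $\sum_i c_i\le1$.

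We obtain the constraints from the informed attacker. Special targets, called *lures*, reward the defender for holding the two types' utilities to certain levels $(s_1,s_2)$. The coverage that an ordinary target needs is a piecewise linear function of these levels. Along a suitable staircase of level pairs, this function has two kinks whose positions we control, and we regard them as the ends of an edge.

The defender is indifferent along the staircase only if the uninformed attacks define a balanced flow on these edges. Balanced flows can encode any linear system. The weighted attack totals of the two types supply the two inputs of the circuit. The requirement that each type's probabilities sum to one then supplies the two fixed-point equations.

### 4.2 Encoding the Circuit by Flows

Consider edges $i=1,\dots,J$, each with an integer *right end* $\nu_i$ and a rational *left end* $\lambda_i$. A vector $\phi\in\mathbb R^J$ is *balanced* if, for every integer $r$,
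$$\sum_{i:\nu_i=r}\phi_i=0\qquad\text{and}\qquad\sum_i\phi_i\max(0,1-|\lambda_i-r|)=0. \tag{2}$$
Thus an edge with a fractional left end divides its flow between two adjacent left nodes.

**Lemma 4.4.** *Given a rational subspace $\mathcal L\subseteq\mathbb R^M$, one can construct in polynomial time $J=2M^2+4M$ edges, with $\nu_i\in\{1,\dots,M+1\}$ and $\lambda_i\in[1,J]$, such that:*

1. *For $j\le M$, $\lambda_j=\nu_j=j$. Every other edge has $\nu_i=M+1$ or $\lambda_i\ge M+1$. The right ends do not depend on $\mathcal L$.*
2. *If $\phi$ is balanced, then $(\phi_1,\dots,\phi_M)\in\mathcal L$.*
3. *Every vector of $\mathcal L$ extends to a balanced vector whose maximum norm is at most $2M+2$ times its own.*

*Proof.* For each $j\le M$, create edge $j$ and a second edge with left end $j$ and right end $M+1$. Balance at left node $j$ says that the second edge carries $-\phi_j$.

The $M$ columns of the orthogonal projection matrix onto $\mathcal L$ span $\mathcal L$ and have entries in $[-1,1]$. For each column $h$, define $\xi_0=\xi_{2M+2}=0$ and
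$$\xi_{2j+1}=M+1-(h_1+\dots+h_j)\quad(0\le j\le M),\qquad \xi_{2j}=-1\quad(1\le j\le M).$$
The numbers $\xi_1,\dots,\xi_{2M+1}$ alternate in sign. Take the next unused left nodes $r_0+1,\dots,r_0+2M+1$, and add a group of $2M+2$ edges. Edge $r$ of the group has left end
$$r_0+r-1+\frac{\xi_r}{\xi_r-\xi_{r-1}}.$$
For $1\le j\le M$, edges $2j$ and $2j+1$ of the group have right end $j$. The first and last edges have right end $M+1$.

Let $\psi_r$ be the flow on edge $r$ of the group. Balance at left node $r_0+r$ reads
$$\frac{\psi_r\,\xi_r}{\xi_r-\xi_{r-1}}-\frac{\psi_{r+1}\,\xi_r}{\xi_{r+1}-\xi_r}=0.$$
These equations hold exactly when $\psi_r=t_h(\xi_r-\xi_{r-1})$ for a single number $t_h$. The group then delivers $-t_hh_j$ to right node $j$, and $t_h\sum_jh_j$ to right node $M+1$.

Balance at right nodes $1,\dots,M$ therefore says $(\phi_1,\dots,\phi_M)=\sum_ht_hh$, and balance at node $M+1$ follows from this. This proves property 2. For property 3, take the multiplier of the $j$th column to be $\phi_j$, and use $|\xi_r-\xi_{r-1}|\le2M+2$. □

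**The circuit.** For $0<\delta<1$ and $X\in\mathbb R^2$, let $\zeta_k(X)=\min(1,\max(0,-X_k/\delta^2))$. We rewrite $F$ as a sequence of $N$ gates
$$z_g(X)=\max\big(0,\ell_g(X,z(X))\big),$$
where $\ell_g$ is affine in $X$ and the earlier gates. We require two output gates $o_1,o_2$ with $z_{o_k}(X)=\delta F_k(\zeta(X))$. We also require $z_g(X)\le\delta$ for all $g$ whenever $\|X\|_\infty\le1$.

To achieve this, split every value into its positive and negative parts and use $\max(u,v)=u+\max(0,v-u)$. Then scale down the non-output gates, compensating in the coefficients of later gates. The number $N$ does not depend on $\delta$. By adding unused gates, we assume that $N$ exceeds a sufficiently large absolute constant. Set
$$M=2N+3,\qquad J=2M^2+4M,\qquad\delta=J^{-4},\qquad\Gamma=24J.$$

Let $R\ge1$ bound the sum of the absolute coefficients, including the constant term, of every $\ell_g$. Give each gate $g$ a surplus variable $g'$ through the equation
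$$z_{g'}=\frac{\delta}{R}\big(z_g-\ell_g(X,z)\big). \tag{3}$$
Then $z_{g'}(X)\in[0,\delta]$ for $\|X\|_\infty\le1$. We identify the gates and surplus variables with the *circuit edges* $3,5,6,\dots,M$, taking $o_2=3$.

**The edges.** Each edge has the parameters
$$\alpha_i=1+\delta(\nu_i-10),\qquad\beta_i=1-\delta\lambda_i,\qquad\gamma_i=2\beta_i-\alpha_i-1.$$
By property 1, $(\gamma_1,\gamma_2,\gamma_3)=(7\delta,4\delta,\delta)$, and $\gamma_i\le-\delta$ for $i\ge4$. Also, all $\alpha_i$, as well as $\beta_1,\beta_2,\beta_3$, are known before $\mathcal L$ is chosen.

Put $A=\Gamma+\sum_{i\ge4}\alpha_i$. For $\phi\in\mathbb R^M$ and each circuit edge $j$, define
$$\hat X_1(\phi)=A\phi_4+\sum_{i\le3}\alpha_i\phi_i,\qquad\hat X_2(\phi)=\sum_{i\le3}\beta_i(\phi_4-\phi_i),\qquad\hat z_j(\phi)=z_j(0)+\phi_4-\phi_j.$$
Let $\mathcal L$ be the set of $\phi$ for which $(\hat X(\phi),\hat z(\phi))$ satisfies all equations (3). This set is affine and contains $0$, so it is a subspace. We use the edges that Lemma 4.4 constructs for it.

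### 4.3 Encoding the Flows by Targets

**Levels.** The *levels* of type 1 are $0$, $5$, and $1/(1+\delta(r-10))$ for $r=1,\dots,M+1$. The levels of type 2 are $-8$, $0$, $5$, and $-1/(1-\delta r)$ for $r=1,\dots,J$.

The *staircase* is the following path through pairs of levels. It runs from $(0,-8)$ to $(0,0)$ through all intermediate levels of type 2. It continues to $(5,0)$ through all levels of type 1, and ends at $(5,5)$. Let the distribution $q$ put probability $1/3$ on each end of the staircase and spread the rest uniformly over its other points. Every point has probability at least $\delta$.

For each edge $i$ and each pair of levels $s$, let
$$v_i(s)=\min(\alpha_is_1,\ 1+\beta_is_2,\ u_i).$$

To define $u_i$, let $\rho_g=(8R)^{-r}$ if $g$ is the $r$th gate. Let $\kappa_g=\varepsilon\rho_g$ for gates, $\kappa_4=\delta$, and $\kappa_i=0$ for all other edges. The number $\varepsilon\in(0,\delta^2]$ is fixed below. Writing $\gamma_i^+=\max(0,\gamma_i)$, choose $u_i$ so that
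$$\mathbb E_q\,v_i(s)=-\alpha_i-\gamma_i^+-\kappa_i. \tag{4}$$

This is possible for the following reason. For $u_i\in[1,4.5]$ we have $v_i(5,5)=u_i$, and $u_i$ does not affect $v_i$ elsewhere on the staircase. Up to $O(J\delta)$, the value $v_i(0,-8)$ is $-7$, the intermediate values lie in $[0,1]$, and the right side of (4) is $-1$. Hence (4) has a solution $u_i\in[2.9,4.1]$.

**Lemma 4.5.** *A vector $\phi$ is balanced if and only if $\sum_i\phi_iv_i(s)=0$ at every point $s\ne(5,5)$ of the staircase. A balanced $\phi$ also satisfies this equation at $(5,5)$ if and only if $\sum_i(\gamma_i^++\kappa_i)\phi_i=0$.*

*Proof.* Let $T_r$ and $T_r'$ be the two sums in (2). At $(s_1,0)$,
$$\sum_i\phi_iv_i(s)=\sum_rT_r\min\big((1+\delta(r-10))s_1,\ 1\big).$$
The right side is piecewise linear on $[0,5]$. Its kinks are at the levels near $1$, and its change of slope at the $r$th of these is a nonzero multiple of $T_r$. So it vanishes at all levels exactly when all $T_r$ vanish.

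For a level $s_2\le0$, the function $\lambda\mapsto\min(0,1+(1-\delta\lambda)s_2)$ is affine between consecutive integers in $[1,J]$. Hence at $(0,s_2)$ the sum equals $\sum_rT_r'\min(0,1+(1-\delta r)s_2)$. The same argument, applied on $[-8,0]$, completes the proof of the first claim.

For balanced $\phi$ we have $\sum_i\alpha_i\phi_i=0$. The second claim follows by averaging over $q$ and using (4). □

**Targets.** Each edge $i$ becomes a target, with
$$U_1(\mathbf c,i)=\frac{u_i-\Gamma c_i}{\alpha_i},\qquad U_2(\mathbf c,i)=\frac{u_i-\Gamma c_i-1}{\beta_i}.$$
The least coverage that holds these utilities to at most $s_1$ and $s_2$ is $c_i^s=(u_i-v_i(s))/\Gamma\in[0,12/\Gamma]$.

A *reserve* target $0$ receives the remaining coverage $c_0^s=1-\sum_{i\ge1}c_i^s\ge1/2$. This completes the commitment $\mathbf c^s$. We set $U_1(\mathbf c,0)=u_0-c_0$, where $u_0=-1+\mathbb E_q\,c_0^s$. Thus $U_1(\mathbf c^s,0)\le-1/2$, and its mean under $q$ is $-1$.

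**Weights.** A *weight vector* $y\ge0$ has a coordinate $y_{1,0}$, and coordinates $y_{1,i},y_{2,i}$ for each edge $i$. These will be rescaled attack probabilities. With $\omega_{1,0}=\Gamma$, $\omega_{1,i}=\alpha_i$, and $\omega_{2,i}=\beta_i$, define
$$x_k(y)=\sum_i\omega_{k,i}y_{k,i},\qquad\Lambda(y,\mathbf c)=-\sum_{k,i}\omega_{k,i}y_{k,i}U_k(\mathbf c,i),\qquad f_i(y)=y_{1,0}-y_{1,i}-y_{2,i}.$$
In $\Lambda$, each product $y_{k,i}c_i$ has coefficient $\Gamma$. Therefore, for a function $b(y)$ that does not depend on $\mathbf c$,
$$\Lambda(y,\mathbf c)\le b(y)+\sum_{i=1}^Jf_i(y)(u_i-\Gamma c_i)\qquad\text{if }\sum_{i=0}^Jc_i\le1, \tag{5}$$
with equality if the coverages sum to $1$.

Call the pairs $(1,0)$, $(2,1)$, $(2,2)$, $(2,3)$, and $(1,i)$ for $i\ge5$ *proper*. Write $y_i$ for the weight on the proper pair of target $i$, with $y_4=0$. Write $e(y)$ for the total weight on improper pairs.

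The *base vector* $y^\circ$ has no improper weight. It has $y_0^\circ=1$, $y_j^\circ=z_j(0)$ on circuit edges, and $y_i^\circ=1/2$ for $i\in\{1,2\}$ and for $i>M$. Put
$$x^\circ=x(y^\circ),\qquad X(y)=x(y)-x^\circ,\qquad\phi(y)=f(y)-f(y^\circ).$$
Note that $0<x_k^\circ\le25J$.

Suppose that the improper coordinates of a real vector $y$ vanish and that $\phi=\phi(y)$ is balanced. Then $y_0=1+\phi_4$, and $y_i=y_i^\circ+\phi_4-\phi_i$ for every edge. Using $\sum_i\alpha_i\phi_i=0$, we get
$$X(y)=\hat X(\phi),\qquad y_j=\hat z_j(\phi)\ \text{ on circuit edges}. \tag{6}$$

Each step of the staircase introduces exactly one new level. So we can choose numbers $W_k(s_k)$ such that $W(s)=W_1(s_1)+W_2(s_2)$ equals $-\sum_if_i(y^\circ)v_i(s)$ along the staircase. For $s$ on the staircase, let
$$G_s(y)=W(s)+\Lambda(y,\mathbf c^s)=b(y)+\sum_i\phi_i(y)v_i(s),$$
and let $d(y)=\max_s|G_s(y)-b(y)|$. Since $v_i(0,0)=0$, we have $G_{(0,0)}(y)=b(y)$.

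**The choice of $\varepsilon$.** Consider the affine equations stating that the improper coordinates vanish and that $\sum_i\phi_i(y)v_i(s)=0$ at all staircase points except $(5,5)$. They do not involve $\varepsilon$, and $y^\circ$ satisfies them. By Lemmas 4.4 and 4.5 and by (6), they imply
$$\ell_g(X(y),y)-y_g+(R/\delta)\,y_{g'}=0$$
for every gate $g$. The left side is therefore a linear combination of the left sides of those equations, and Gaussian elimination finds the coefficients. Since $y_{g'}\ge0$, we obtain in polynomial time a number $K\ge1$ such that every weight vector satisfies
$$y_g\ge\ell_g(X(y),y)-K\big(d(y)+e(y)\big)\qquad\text{for all gates }g. \tag{7}$$
We set $\varepsilon=\delta^2/K$.

### 4.4 Optimal Weights Evaluate the Circuit

The next two lemmas show that, among weight vectors with given totals $x_1,x_2$, those that minimize $\max_sG_s$ evaluate the circuit.

**Lemma 4.6.** *If $\|X\|_\infty\le75J^2\delta$, there is a weight vector $y^*$ with entries at most $2$ such that $X(y^*)=X$, $d(y^*)=e(y^*)=0$, $f(y^*)\ge0$, and $y_j^*=z_j(X)$ on all circuit edges.*

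*Proof.* On circuit edges put $\phi_j=\phi_4-z_j(X)+z_j(0)$. Determine $(\phi_4,\phi_1,\phi_2)$ from the three equations $\hat X(\phi)=X$ and $\delta^{-1}\sum_{i\le M}(\gamma_i^++\kappa_i)\phi_i=0$. Up to $O(\delta)$ in each entry, their coefficient matrix is
$$\begin{pmatrix}A+1&1&1\\2&-1&-1\\2&7&4\end{pmatrix}.$$
The first two rows add to $(A+3,0,0)$, and the lower right $2\times2$ block is invertible. So the inverse is bounded by an absolute constant, and $\|\phi\|_\infty=O(J^2\delta)$.

Since $\hat X(\phi)=X$ and $\hat z(\phi)=z(X)$, we have $\phi\in\mathcal L$. By Lemma 4.4, $\phi$ extends to a balanced vector of norm $O(J^3\delta)=O(1/J)$.

Put $y_0^*=1+\phi_4$ and $y_i^*=y_i^\circ+\phi_4-\phi_i$, with no improper weight. Then $\phi(y^*)=\phi$. On circuit edges $y_j^*=z_j(X)\in[0,\delta]$. On all other edges except edge 4, $y_i^*=1/2+O(1/J)$. Since $y_0^*=1+O(1/J)$, both $y^*$ and $f(y^*)$ are nonnegative. Equation (6) gives $X(y^*)=X$, and Lemma 4.5 gives $d(y^*)=0$. □

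**Lemma 4.7.** *Let $y$ be a weight vector such that $X=X(y)$ satisfies the hypothesis of Lemma 4.6, and let $y^*$ be the vector given by that lemma. Then*
$$\max_sG_s(y)-b(y^*)\ \ge\ \frac\delta2\,e(y)+\frac\varepsilon2\sum_g\rho_g\,|y_g-z_g(X)|.$$

*Proof.* By (4) and the choice of $u_0$,
$$\mathbb E_qG_s(y)=\mathbb E_qW+x_1(y)+2x_2(y)+\sum_{i=1}^J\Big[(\gamma_i^++\kappa_i)\,y_{1,i}+(\gamma_i^+-\gamma_i+\kappa_i)\,y_{2,i}\Big].$$
In the last sum, a proper pair has coefficient $\kappa_i$, and an improper pair has coefficient at least $\delta$. Every staircase point has probability at least $\delta$, so $\max_sG_s(y)\ge\mathbb E_qG_s(y)+\delta\, d(y)$. Also $\mathbb E_qG_s(y^*)=b(y^*)$ and $x(y^*)=x(y)$. Writing $E_g=y_g-z_g(X)$, we obtain
$$\max_sG_s(y)-b(y^*)\ge\delta\big(d(y)+e(y)\big)+\varepsilon\sum_g\rho_gE_g. \tag{8}$$

Let $t=K(d(y)+e(y))$, and write $h\prec g$ if gate $h$ precedes gate $g$. By (7) and $y_g\ge0$,
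$$y_g\ge\max(0,\ell_g(X,y))-t\ge z_g(X)-R\sum_{h\prec g}|E_h|-t.$$
Whatever the sign of $E_g$, it follows that $E_g\ge|E_g|-2t-2R\sum_{h\prec g}|E_h|$. Since $\sum_g\rho_g\le1/7$ and $\sum_{g\succ h}\rho_g\le\rho_h/(4R)$, summation gives
$$\sum_g\rho_gE_g\ge\frac12\sum_g\rho_g|E_g|-t.$$
Substitute this into (8), and use $\varepsilon t=\delta^2(d(y)+e(y))$. □

### 4.5 Proof of Theorem 4.2

**Completing the game.** The defender has one resource, and $\pi_k=x_k^\circ/(x_1^\circ+x_2^\circ)$. The proof applies whether or not the resource may be left idle.

Let $\tau_0=\Gamma$, let $\tau_i=\beta_i$ for $1\le i\le3$, and let $\tau_i=\alpha_i$ for $i\ge4$. Then increase $\tau_{o_1}$ and $\tau_{o_2}$ by $\delta$. On the reserve and the edges, set $U_d(\mathbf c,i)=\Gamma c_i/\tau_i$.

For each type $k$ and each of its levels $s_k$, add a *lure* $j$ with
$$U_k(\mathbf c,j)=s_k-D^2c_j,\qquad U_d(\mathbf c,j)=\frac{H+W_k(s_k)}{\mu x_k^\circ}+Dc_j.$$
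It remains to specify the utility of type 2 at the reserve, and of each type at the other type's lures. At each such target $i$ we set it to $-3\Gamma-c_i$.

The large numbers $H$ and $D$ are chosen in that order. From now on, $O(\cdot)$ hides factors that may depend on everything chosen before $D$, but not on $D$ or on the equilibrium. These factors have polynomial encoding length, so a $D$ of polynomial encoding length suffices.

Each type can always obtain at least $-2\Gamma$ at an edge. Hence no type ever attacks a target where his utility is $-3\Gamma-c_i$, and a lure is a best response only if its coverage is $O(1/D^2)$.

Fix any equilibrium, and define the weight vector $y_{k,i}=x_k^\circ a_i^k/\tau_i$. After multiplication by $(x_1^\circ+x_2^\circ)/(1-p)$ and removal of a constant, the defender's payoff from $\mathbf c$ is
$$\Pi(\mathbf c)=\Lambda(y,\mathbf c)+\sum_{\text{lures }j}B_jc_j+I(\mathbf c).$$
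Here $B_j=Dx_k^\circ a_j^k$ for a lure $j$ of type $k$, and
$$I(\mathbf c)=\mu\sum_kx_k^\circ\,U_d(\mathbf c,g_k(\mathbf c))-2H.$$

If both informed types attack lures, with levels $s$, then $I(\mathbf c)=W(s)+O(1/D)$. For any other pair of pure best responses, $I(\mathbf c)\le C_0-H+O(1/D)$, where $C_0$ is independent of $H$ and $D$. In all cases $|I(\mathbf c)|=O(1)$. Choose $H>0$ so that
$$\Lambda(y',\mathbf c)+C_0-H\le b(y') \tag{9}$$
for all commitments $\mathbf c$ and all weight vectors $y'$ with entries at most $2$.

**Step 1: uninformed attackers rarely attack lures.** If $B_j>0$, then $\bar c_j=O(1/D^2)$. Thus $\sum_jB_j\bar c_j=O(1/D)$, and $\mathbb E_\sigma\Pi=O(1)$. Covering lure $j$ fully would earn at least $B_j-O(1)$. So $B_j=O(1)$, and each type attacks lures with total probability $O(1/D)$, which is at most $\delta$ for large $D$.

Now $x_k(y)=x_k^\circ\sum_ia_i^k\omega_{k,i}/\tau_i$, and all the ratios $\omega_{k,i}/\tau_i$ lie within $2J\delta$ of $1$. Hence $X=X(y)$ satisfies $\|X\|_\infty\le25J\cdot3J\delta$. Let $y^*$ be the vector given by Lemma 4.6.

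**Step 2: the defender can secure every staircase payoff.** Let $s$ be on the staircase. Starting from $\mathbf c^s$, move coverage $1/D$ from the reserve to each edge, and to each lure except the two with levels $s_1$ and $s_2$. Type $k$ gets $s_k$ at his uncovered lure and strictly less everywhere else. Both informed types therefore attack these lures, however they break ties. It follows that
$$\mathbb E_\sigma\Pi\ge\max_sG_s(y)-O(1/D). \tag{10}$$

**Step 3: no commitment does better against $y^*$.** We claim that
$$\Lambda(y^*,\mathbf c)+I(\mathbf c)\le b(y^*)+O(1/D)\qquad\text{for all }\mathbf c. \tag{11}$$
By averaging, it suffices to consider pure informed responses. If they are not both lures, (11) follows from (9).

Suppose they are lures with levels $s$, where $s$ need not lie on the staircase. Then $U_k(\mathbf c,i)\le s_k$ for every edge $i$ and both types, so $u_i-\Gamma c_i\le v_i(s)$. By (5) and $f(y^*)\ge0$, it suffices to show that
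$$\Psi(s):=W(s)+\sum_if_i(y^*)v_i(s)\le0.$$

On the staircase $\Psi=0$, because $d(y^*)=0$. Let $\wedge$ and $\vee$ denote coordinatewise minimum and maximum. Each $v_i$ is a minimum of nondecreasing functions of one coordinate, so
$$v_i(s\wedge s')=\min(v_i(s),v_i(s')),\qquad v_i(s\vee s')\ge\max(v_i(s),v_i(s')).$$
Since $W$ is separable, it follows that
$$\Psi(s)+\Psi(s')\le\Psi(s\wedge s')+\Psi(s\vee s').$$
If $s_2\le0$, take $s'=(0,0)$. If $s_2=5$, take $s'=(5,0)$. In both cases $s'$, $s\wedge s'$, and $s\vee s'$ lie on the staircase. Thus $\Psi(s)\le0$, which proves (11).

**Step 4: the equilibrium evaluates the circuit.** Let $\theta_k$ be the best-response utility of type $k$ against $\bar{\mathbf c}$. The vector $y$ is supported on best responses, and $x(y)=x(y^*)$. Therefore
$$\Lambda(y,\bar{\mathbf c})=-\sum_k\theta_kx_k(y)=-\sum_k\theta_kx_k(y^*)\le\Lambda(y^*,\bar{\mathbf c}).$$
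Combining this with (10), Step 1, and (11) gives
$$\max_sG_s(y)\le\Lambda(y,\bar{\mathbf c})+\mathbb E_\sigma I+O(1/D)\le b(y^*)+O(1/D).$$
By Lemma 4.7, $e(y)=O(1/D)$ and $y_{o_k}=\delta F_k(\zeta(X))+O(1/D)$.

**Step 5: the input is a fixed point.** By Step 1, $\sum_i\tau_iy_{k,i}=x_k^\circ+O(1/D)$. On proper pairs $\tau_i=\omega_{k,i}$, apart from the extra $\delta$ at $o_k$. So the same sum equals $x_k(y)+\delta y_{o_k}+O(e(y))$. Consequently,
$$-X_k/\delta^2=F_k(\zeta(X))+O(1/D)\qquad(k=1,2).$$
Since $F_k\in[0,1]$, clipping the left side to $[0,1]$ does not increase the error. For large $D$, therefore, $\|\zeta(X)-F(\zeta(X))\|_\infty\le1/10$. The point $\zeta(X)$ is computed directly from $\mathbf a^1$ and $\mathbf a^2$, so Fact 4.3 gives PPAD-hardness.

**Membership.** In a simple game, the $n^2$ polytopes $P_S$ have explicit descriptions. Let the defender choose a distribution $(t_S)$ over the nonempty ones, together with vectors $\mathbf z^S\in t_SP_S$. These are linear constraints. The choice means that she commits to $\mathbf z^S/t_S$ with probability $t_S$, so $\bar{\mathbf c}=\sum_S\mathbf z^S$. Her payoff against informed attackers, $\sum_St_SV_S(\mathbf z^S/t_S)$, is linear in these variables.

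Let a second player choose $(\mathbf a^1,\mathbf a^2)$ and receive $\sum_k\pi_kU_k(\bar{\mathbf c},\mathbf a^k)$. This is a bilinear game on explicit polytopes, and its Nash equilibria give strong equilibria of our game. Finding an exact equilibrium of such a game is in PPAD (Filos-Ratsikas, Hansen, Høgh, & Hollender, 2024). □

## 5. Approximate Equilibria

The reduction uses payoffs of exponentially different sizes. The next result shows that high precision is essential to the hardness.

In an *$\epsilon$-equilibrium*, informed attackers best-respond exactly and break ties in the defender's favor. Neither the defender nor the uninformed attacker, averaged over his types, can gain more than $\epsilon$ in expectation by deviating.

**Theorem 5.1.** *Fix $m$, and let all payoffs lie in $[0,1]$. With a Stackelberg oracle, an $\epsilon$-equilibrium can be computed in time polynomial in the input size and $1/\epsilon$. If $L$ is fixed or $p=0$, a schedule oracle suffices.*

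*Proof.* Assume $p<1$ and $\epsilon\le1$, and let $\eta=\epsilon/(4n)$. In the payoffs from uninformed attacks only, increase every $\Delta U$ by $\eta$. This changes each gain from deviating by at most $\epsilon/2$. In the modified game, $w_{k,i}=\Delta U_d(i)/\Delta U_k(i)\in[\eta/2,2/\eta]$.

For $\theta\in[-1,1]^m$, with $\mathcal X$ as in Theorem 3.2, let
$$\Phi_\theta((\mathbf c,v),\mathbf a)=\sum_{k,i}\pi_kw_{k,i}a_i^k\big(U_k(\mathbf c,i)-\theta_k\big)-\mu v.$$
Define the *gap* of $(x,\mathbf a)\in\operatorname{conv}\mathcal X\times Q^m$ to be
$$\max_{\mathbf a'\in[0,1]^{mn}}\Phi_\theta(x,\mathbf a')-\min_{x'\in\mathcal X}\Phi_\theta(x',\mathbf a).$$
For fixed $\theta$, minimizing the gap amounts to solving two zero-sum games, which we do as in Lemma 3.1.

An equilibrium of the modified game has gap zero when each $\theta_k$ is the $L$th largest of the numbers $U_k(\bar{\mathbf c},i)$. Moving $\theta$ by $t$ in maximum norm changes the gap by at most $4nt/\eta$. A search over a grid of step $\epsilon\eta^2/(16n)$ therefore finds a profile with gap at most $\epsilon\eta/4$.

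The defender's gain from deviating is at most the gap. The gain of type $k$ is at most
$$\sum_i\Big[\max\big(0,U_k(\bar{\mathbf c},i)-\theta_k\big)-a_i^k\big(U_k(\bar{\mathbf c},i)-\theta_k\big)\Big].$$
These terms are nonnegative, and their sum with weights $\pi_kw_{k,i}$ is at most the gap. So the attacker's average gain is at most $(2/\eta)(\epsilon\eta/4)=\epsilon/2$. Undoing the modification gives an $\epsilon$-equilibrium. The last claim follows as in Corollary 3.3. □

## 6. Additional Related Work

For simple games with multiple attacker resources, Korzhyk, Conitzer, and Parr (2011a) compute an NE in polynomial time, using a description of best responses by thresholds. Clanin and Bhattacharya (2022) classify these equilibria. For arbitrary schedules and a single attack, Xu (2016) shows that computing NE and SSE is equivalent to the defender's best-response problem. Corollary 3.3(a) handles arbitrary schedules and multiple attacks together, with general-sum payoffs.

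With an unbounded number of attacker types, Li, Conitzer, and Korzhyk (2016) show that SSE is NP-hard. Conitzer (2026) asks whether Bayes–Nash equilibria of simple games can be found in polynomial time. Theorem 4.2 does not address that question, since it requires $p>0$.

Our methods draw on the theory of games of fixed rank. The grid search of Section 5 is in the spirit of Kannan and Theobald (2010). Binary search solves rank-1 games (Adsul et al., 2021) and their bilinear versions (Garg, Jiang, & Mehta, 2011). Mehta (2014) proved hardness at rank 3, and hardness at rank 2 has also been reported (see Anagnostides et al., 2026, Section 6.2). Those hardness results allow general payoff matrices. A simple security game with two types has only six payoffs per target, and Sections 4.2 and 4.3 are needed to create the constraints from them.

Other models of incomplete observation include attackers who see finitely many samples (An et al., 2012) and followers who see only some aspects of a commitment (Conitzer, 2016).

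## 7. Summary

We have studied the computation facing a defender who does not know whether she is observed. If she knows the attacker's payoffs, an exact equilibrium takes only polynomially many Stackelberg computations, whatever the schedules and the number of attacks. If there are two possibilities for those payoffs, exact equilibrium is PPAD-complete even with a single guard, although the Stackelberg and Nash problems both remain easy. For a fixed number of types, she can still reach any inverse-polynomial accuracy with polynomially many Stackelberg computations.
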